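\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\E{{\mathbb E}}
\def\bR{{\mathbb R}}
\def\bS{{\mathbb S}}
\def\bP{{\mathbb P}}
\def\cC{{\mathcal C}}
\def\cV{{\mathcal V}}
\def\sS{{\mathsf S}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title{\textbf{It\^o's Formula with Reflection for the\\ Rearranged Stochastic Heat Equation, and its Converse}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note extends the It\^o formula obtained by Delarue and Hammersley for the Rearranged Stochastic Heat Equation (RSHE). Our formula holds for every noise with square-summable coefficients and needs no growth condition in positive time. It covers functions that are not differentiable in Lions' sense, such as transport costs, for which the reflection contributes an explicit integral against a random measure. The condition on the noise is optimal: when it fails, in particular for white noise, the equation has no solution. We also address the converse question. A continuum of distinct Markov processes satisfy the original formula, so the generator acting on smooth mean-field functions does not determine the RSHE. For the noises considered by Delarue and Hammersley, the RSHE is the only solution of the martingale problem whose quantile function has a bounded, upper semi-continuous slope, the bound being integrable in time.
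\end{abstract}

\section{Introduction}

\subsection{Rearranged Stochastic Heat Equation}

Let $\bS=\bR/\mathbb Z$ be parametrised by $(-1/2,1/2]$ and let $I:=(0,1/2)$. We write $H$ for the space of symmetric functions in $L^2(\bS)$, $H^\sigma$ for the corresponding Sobolev spaces, and $U^2\subset H$ for the closed convex cone of functions that are non-increasing on $I$. The map $Y\mapsto\mu_Y:={\rm Leb}_\bS\circ Y^{-1}$ is an isometry from $U^2$ onto the Wasserstein space $(\mathcal P_2(\bR),\mathcal W_2)$. The Rearranged Stochastic Heat Equation (RSHE), introduced by Delarue and Hammersley \cite{DH}, is the equation
\begin{equation}\label{eq:RSHE}
dX_t=\Delta X_t\,dt+dW_t+d\eta_t,\qquad W_t:=\sum_{k\ge0}\lambda_k\beta^k_te_k,
\end{equation}
in which the reflection $\eta$ keeps $X$ in $U^2$. Here $e_0=1$, $e_k=\sqrt2\cos(2\pi k\,\cdot)$, the $\beta^k$ are independent Brownian motions for a filtration $(\mathcal F_t)_{t\geq 0}$ satisfying the usual conditions, and $(\lambda_k)_{k\geq 0}$ is a bounded non-negative sequence. We set
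\[
\Lambda:=\sum_{k\ge0}\lambda_k^2,\qquad P_t:=e^{t\Delta},
\]
and recall that $P_t$ preserves $U^2$. Initial conditions are always $\mathcal F_0$-measurable and $U^2$-valued, with $\E\|X_0\|_2^2<\infty$. Following \cite{DH}, a solution is a pair $(X,\eta)$ with the following properties.
\vskip 3pt

\noindent\textbf{RSHE.1} $X$ is adapted and has continuous paths in $U^2$.

\noindent\textbf{RSHE.2} $\eta$ is adapted and has continuous paths in $H^{-2}$, $\eta_0=0$, and $t\mapsto\la\eta_t,h\ra$ is non-decreasing for all $h\in U^2\cap H^2$.

\noindent\textbf{RSHE.3} $\la X_t-X_0,h\ra=\int_0^t\la X_r,\Delta h\ra dr+\la W_t,h\ra+\la\eta_t,h\ra$ for all $h\in H^2$ and $t\ge0$.

\noindent\textbf{RSHE.4} $\lim_{\eps\searrow0}\E[R_\eps(t)]=0$ for all $t\ge0$, where $R_\eps(t):=\int_0^tP_\eps X_r\cdot d\eta_r$.
\vskip 3pt

For a continuous $H$-valued path $Z$, the integral $\int_0^t P_\eps Z_r\cdot d\eta_r$ is a limit of Riemann sums. It is non-decreasing in $t$ if $Z$ is $U^2$-valued. Existence and uniqueness are proved in \cite{DH} when $\lambda_k\sim k^{-\lambda}$ for some $\lambda>1/2$ and $\|X_0\|_2$ has moments of all orders. We put $\mu_t:=\mu_{X_t}$.

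\subsection{Main results}

Call $\varphi:\mathcal P_2(\bR)\to\bR$ \emph{smooth} if its Lions derivatives $\partial_\mu\varphi$, $\nabla_y\partial_\mu\varphi$ and $\partial^2_\mu\varphi$ exist and are jointly continuous. Let $F_2(x,x'):=\sum_k\lambda_k^2e_k(x)e_k(x')$ and $F_1(x):=F_2(x,x)$. For $Y\in U^2\cap H^1$, set
\begin{align*}
\mathscr L\varphi(\mu_Y)&:=\int_\bS\nabla_y\partial_\mu\varphi(\mu_Y)(Y(x))\bigl[\tfrac12F_1(x)-|DY(x)|^2\bigr]dx\\
&\qquad+\frac12\int_\bS\int_\bS\partial^2_\mu\varphi(\mu_Y)(Y(x),Y(x'))F_2(x,x')\,dx\,dx'.
\end{align*}
Theorem 1.1 of \cite{DHito} states that, under the assumptions of \cite{DH}, every smooth $\varphi$ with bounded derivatives satisfies
\begin{equation}\label{eq:old}
\varphi(\mu_t)=\varphi(\mu_0)+\int_0^t\mathscr L\varphi(\mu_r)\,dr+\int_0^t\bigl\la\partial_\mu\varphi(\mu_r)(X_r),dW_r\bigr\ra .
\end{equation}

We first enlarge the class of test functions. The \emph{slope} of a symmetric function $h$ is $\sS h(x):=-{\rm sign}(x)Dh(x)$, so that elements of $U^2$ have a non-negative slope. Let $\cC$ be the space of continuous symmetric functions, with the uniform norm. We call $\Phi:\cC\to\bR$ \emph{admissible} if it satisfies the following two conditions.
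\vskip 3pt

\noindent\textbf{A.1} $\Phi$ is twice continuously Fr\'echet differentiable on $\cC$, and $\Phi'(Y)h=\la\nabla\Phi(Y),h\ra$ for a continuous map $\nabla\Phi:\cC\to H$.

\noindent\textbf{A.2} For every $Y\in U^2\cap H^1$, the function $\nabla\Phi(Y)$ belongs to $H^1$ and
\begin{equation}\label{eq:A2}
\bigl|\sS[\nabla\Phi(Y)](x)-b(Y,x)\bigr|\le L(Y)\,\sS Y(x)\qquad\text{for a.e. }x\in I.
\end{equation}
Here $L$ is locally bounded on $\cC\cap U^2$. The function $b:(\cC\cap U^2)\times I\to\bR$ is continuous in $Y$, Borel in $x$, and satisfies $|b(Y,x)|\le L(Y)\gamma(x)$ for some $\gamma\in L^2(I)$.
\vskip 3pt

\noindent Thus $b$ is the slope of the gradient at the points where $Y$ is flat. It plays the role of a normal derivative on the boundary of $U^2$.

\begin{theorem}\label{thm:ito}
Assume that $\Lambda<\infty$. Then \eqref{eq:RSHE} has a unique solution. Almost surely, $X$ belongs to $L^2_{\rm loc}([0,\infty);H^1)$ and is continuous on $(0,\infty)\times\bS$, and there is a unique non-negative measure $\nu$ on $[0,\infty)\times I$ such that $\nu([0,t],dx)=\ell_t(x)dx$ with $\ell_t\in L^2(I)$ and
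\begin{equation}\label{eq:nu}
\la\eta_t,h\ra=\int_0^t\int_I\sS h(x)\,\nu(dr,dx),\qquad t\ge0,\ h\in H^1.
\end{equation}
For every admissible $\Phi$, almost surely, for all $0<s\le t$,
\begin{equation}\label{eq:ito}
\begin{split}
\Phi(X_t)&=\Phi(X_s)-\int_s^t\bigl\la D[\nabla\Phi(X_r)],DX_r\bigr\ra dr+\int_s^t\bigl\la\nabla\Phi(X_r),dW_r\bigr\ra\\
&\quad+\frac12\sum_{k\ge0}\lambda_k^2\int_s^t\Phi''(X_r)[e_k,e_k]\,dr+\int_s^t\int_Ib(X_r,x)\,\nu(dr,dx).
\end{split}
\end{equation}
One may take $s=0$ if $\Phi$ extends continuously from $\cC\cap U^2$ to $(U^2,\|\cdot\|_2)$ and if $\|\nabla\Phi\|_2$, $\|\Phi''\|$ and $L$ are bounded on the $\|\cdot\|_2$-bounded subsets of $\cC\cap U^2$.
\end{theorem}

If $\varphi$ is smooth and $\Phi(Y)=\varphi(\mu_Y)$, then $\nabla\Phi(Y)=\partial_\mu\varphi(\mu_Y)(Y)$ and
\begin{equation}\label{eq:hess}
\begin{split}
\Phi''(Y)[h,h]&=\int_\bS\nabla_y\partial_\mu\varphi(\mu_Y)(Y(x))h^2(x)\,dx\\
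&\quad+\int_\bS\int_\bS\partial_\mu^2\varphi(\mu_Y)(Y(x),Y(x'))h(x)h(x')\,dx\,dx'.
\end{split}
\end{equation}
Joint continuity of the derivatives gives \textbf{A.1}. Since $\sS[\nabla\Phi(Y)]=\nabla_y\partial_\mu\varphi(\mu_Y)(Y)\,\sS Y$, condition \textbf{A.2} holds with $b=0$. Hence Theorem \ref{thm:ito} contains \eqref{eq:old}, and between positive times it requires no bound on $\varphi$ or on its derivatives.

The last term in \eqref{eq:ito} appears for functions that depend on ranks. For instance, if $c\in C^2(\bR^2)$ and $q\in H^1$, then $\Phi(Y)=\int_\bS c(Y(x),q(x))dx$ is admissible, with $b(Y,\cdot)=\partial_1\partial_2c(Y,q)\,\sS q$. For $q\in U^2\cap H^1$ and $p\ge2$, this gives the semimartingale decomposition of $\mathcal W_p^p(\mu_t,\mu_q)$, to which the reflection contributes
\[
-p(p-1)\int_s^t\int_I|X_r(x)-q(x)|^{p-2}\,\sS q(x)\,\nu(dr,dx).
\]

The assumption on the noise cannot be weakened.

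\begin{theorem}\label{thm:white}
Assume that $\Lambda=\infty$. For almost every realisation of $W$, and for every $T>0$, no pair of paths $(X,\eta)$ satisfies the pathwise requirements of \textbf{\upshape RSHE.1--3} on $[0,T]$, whatever the initial condition.
\end{theorem}

We finally ask whether It\^o's formula characterises the process. This is the case for \eqref{eq:ito}: tested on linear functions and on $\|\cdot\|_2^2$, it gives back the definition of a solution (see Lemma \ref{lem:energy}). For \eqref{eq:old} the answer is more delicate. Let $Y$ be a continuous adapted $U^2$-valued process with paths in $L^2_{\rm loc}([0,\infty);H^1)$ and with $\E\|Y_0\|_2^2<\infty$. Set
\[
M^f_t:=\int_\bS\bigl[f(Y_t)-f(Y_0)\bigr]dx-\int_0^t\int_\bS f''(Y_r)\bigl[\tfrac12F_1-|DY_r|^2\bigr]dx\,dr .
\]
For $\varphi(\mu)=\int fd\mu$, formula \eqref{eq:old} reads
\begin{equation}\label{eq:weak}
M_t^f=\int_0^t\la f'(Y_r),dW_r\ra,\qquad f\in C_c^\infty(\bR).
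\end{equation}
We say that $Y$ \emph{solves the martingale problem} if each such $M^f$ is a martingale with bracket $\sum_k\lambda_k^2\int_0^t\la f'(Y_r),e_k\ra^2dr$. We shall use the following condition.
\vskip 3pt

\noindent\textbf{S} Almost surely, $t\mapsto\|DY_t\|_\infty$ is locally integrable on $[0,\infty)$ and, for a.e.\ $t$, the slope $\sS Y_t$ has a real-valued upper semi-continuous version on $[0,1/2]$.

\begin{theorem}\label{thm:converse}
Assume that $\Lambda<\infty$ and that $\lambda_k>0$ for at least one $k\ge1$.
\begin{enumerate}
\item[(i)] If $\sum_kk^\delta\lambda_k^2<\infty$ for some $\delta>0$, then the solution of \eqref{eq:RSHE} satisfies \textbf{\upshape S}.
\item[(ii)] If $Y$ satisfies \textbf{\upshape S} and \eqref{eq:weak}, then it is the solution of \eqref{eq:RSHE} started from $Y_0$. If $Y$ satisfies \textbf{\upshape S} and solves the martingale problem, then it has the law of that solution.
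\item[(iii)] For every $X_0$ and every closed set $E\subset[0,1/2]$ with empty interior, there is a continuous adapted $U^2$-valued Markov process $X^E$, started from $X_0$ and with paths in $L^2_{\rm loc}([0,\infty);H^1)$, that satisfies \eqref{eq:old} for all smooth $\varphi$ with bounded derivatives. The process $X^\emptyset$ solves \eqref{eq:RSHE}. The laws of $X^E$ and $X^{E'}$ differ whenever $E\triangle E'$ has positive Lebesgue measure.
\end{enumerate}
\end{theorem}

All three items apply when $\lambda_k\sim k^{-\lambda}$ with $\lambda>1/2$. Taking for $E$ the initial segments of a Cantor set of positive measure, we obtain a continuum of solutions of the martingale problem with the same initial condition. The martingale problem becomes well posed once \textbf{S} is imposed.

\subsection{Connection with the existing literature and prospects}

The closest result is \cite[Theorem 1.1]{DHito}, recalled in \eqref{eq:old}. Delarue and Likibi Pellat \cite{DLP} use a variant of it for an equation with an additional entropic drift, and derive a Dean--Kawasaki type equation. For the noises of \cite{DH}, the expansion of $\|X_t\|_2^2$ is known, see \cite{DH,DHerg}. The paper \cite{DHerg} also considers potentials that are differentiable only within $U^2$, including squared Wasserstein distances. The proof of Theorem \ref{thm:converse}(ii) shows along the way that $\mu_{Y_t}$ has no atom for a.e.\ $t$; for the RSHE itself, this is due to Delarue and Ouknine \cite{DO}.

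Whether the construction can be carried out with white noise is stated as an open question in the introduction of \cite{DH}. Theorem \ref{thm:white} answers it negatively for equation \eqref{eq:RSHE}, and includes the borderline case $\lambda=1/2$. It does not rule out a renormalised equation.

The measure $\nu$ is a counterpart of the reflection measure of Nualart and Pardoux \cite{NP}, whose spatial density was studied by Zambotti \cite{Z}. The two equations differ, because the equation for the slope of $X$ involves $D^2\nu$ rather than $\nu$. Condition \textbf{S} acts as a one-sided entropy condition does for a conservation law. We do not know whether it holds under the sole assumption $\Lambda<\infty$, nor whether $\mu_t$ is absolutely continuous.

\subsection{Strategy of proof}

We do not use the rearrangement scheme of \cite{DH,DHito}. In Section \ref{se:2}, we construct $X$ and the processes $X^E$ together, by penalisation. The treatment of the noise there follows R\u a\c scanu's approach to multivalued monotone equations \cite{R}. The process $X^E$ is obtained by restricting the Dirichlet integral to functions whose derivative vanishes on $E$. These are the regular Dirichlet subspaces of Fang, Fukushima and Ying \cite{FFY}.

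Section \ref{se:3} proves the continuity of $X$ and a one-sided bound on its slope. In Section \ref{se:4} we expand $\Phi(P_\eps X_t)$. This regularisation is used in \cite{DH} for the squared norm. It works for every admissible $\Phi$ because \eqref{eq:A2} bounds the error in the reflection term by a multiple of $R_{2\eps}$. Theorem \ref{thm:converse} is completed in Section \ref{se:5}, and Theorem \ref{thm:white} is proved in Section \ref{se:6}.

Throughout, $\|\cdot\|_p$ and $\la\cdot,\cdot\ra$ refer to $\bS$. We set $\xi_k:=4\pi^2k^2$ and $V_t:=\int_0^tP_{t-r}dW_r$. We write $Q_t$ for the Dirichlet heat semigroup on $I$. It is sub-Markovian, and $\sS P_th=Q_t\sS h$ on $I$ for $h\in H^1$.

\section{Reflection and Approximation Scheme}\label{se:2}

\subsection{Reflection}

The first lemma is deterministic.

\begin{lemma}\label{lem:nu}
Let $\eta$ be a path as in \textbf{\upshape RSHE.2} and let $Z$ be a continuous $H$-valued path.
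\begin{enumerate}
\item[(a)] For $\eps>0$, the path $P_\eps\eta$ is continuous and has locally finite variation in every $H^\sigma$, and $\int_0^t P_\eps Z_r\cdot d\eta_r=\int_0^t\la Z_r,dP_\eps\eta_r\ra$.
\item[(b)] There is a unique non-negative Radon measure $\nu$ on $[0,\infty)\times I$ such that \eqref{eq:nu} holds for all smooth symmetric $h$ that are constant near $0$ and near $1/2$. It charges no set $\{t\}\times I$.
\item[(c)] If $\eta_t\in H^{-1}$ for all $t$, then $\nu([0,t],\cdot)$ has a density $\ell_t\in L^2(I)$, identity \eqref{eq:nu} holds for all $h\in H^1$, and
$\int_0^tP_\eps Z_r\cdot d\eta_r=\int_0^t\int_I\sS P_\eps Z_r(x)\,\nu(dr,dx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\sin k\theta|\le k\sin\theta$ on $[0,\pi]$, the functions $k^2e_1\pm e_k$ belong to $U^2$. Hence the variation of $\la\eta,e_k\ra$ on $[s,t]$ is at most $k^2\la\eta_t-\eta_s,e_1\ra$, which gives (a).

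The case $k=0$ shows that $\la\eta_t,h\ra$ depends on $h$ only through its slope. The formula $a\otimes\sS h\mapsto\int_0^\infty a(t)\,d\la\eta_t,h\ra$ therefore defines a distribution on $\bR\times I$. It is non-negative on products of non-negative test functions. Convolving with product mollifiers shows that it is a non-negative measure. Together with the continuity of $\eta$, this proves (b).

If $\eta_t\in H^{-1}$, then $|\int_0^t\int_Ig\,d\nu|\le C\|g\|_{L^2(I)}$ for $g\in C_c^\infty(I)$. This gives $\ell_t$, and \eqref{eq:nu} extends to $H^1$ by density. The last identity follows by taking Riemann sums, since $\nu([0,t]\times I)<\infty$ and $\sS P_\eps Z$ is uniformly continuous on $[0,t]\times I$.
\end{proof}

From now on, and until Section \ref{se:6}, we assume that $\Lambda<\infty$. If $(X,\eta)$ satisfies \textbf{RSHE.1--3}, then $X^\eps:=P_\eps X$ is a continuous semimartingale in every $H^\sigma$, with
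\begin{equation}\label{eq:Xeps}
dX^\eps_t=\Delta X_t^\eps\,dt+dP_\eps W_t+dP_\eps\eta_t .
\end{equation}
The next lemma adapts arguments of \cite{DH} to our assumptions.

\begin{lemma}\label{lem:energy}
Let $(X,\eta)$ satisfy \textbf{\upshape RSHE.1--3}. Then \textbf{\upshape RSHE.4} holds if and only if, almost surely, for all $t\ge0$,
\begin{equation}\label{eq:energy}
\|X_t\|_2^2+2\int_0^t\|DX_r\|_2^2\,dr=\|X_0\|_2^2+\Lambda t+2\int_0^t\la X_r,dW_r\ra .
\end{equation}
Equation \eqref{eq:RSHE} has at most one solution with a given initial condition.
\end{lemma}

\begin{proof}
By \eqref{eq:Xeps},
\[
\|X^\eps_t\|_2^2+2\int_0^t\|DX^\eps_r\|_2^2\,dr=\|X^\eps_0\|_2^2+t\sum_k\lambda_k^2e^{-2\eps\xi_k}+2\int_0^t\la X^{2\eps}_r,dW_r\ra+2R_{2\eps}(t).
\]
Under \textbf{RSHE.4}, we let $\eps\to0$ and obtain \eqref{eq:energy}, using monotone convergence for the gradient term. Conversely, \eqref{eq:energy} and localisation give $\E\|X_t\|_2^2\le\E\|X_0\|_2^2+\Lambda t$, so the stochastic integrals are martingales. Comparing the expectations of the two identities gives \textbf{RSHE.4}.

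Let $(X,\eta)$ and $(X',\eta')$ be two solutions. The integrals $\int P_{2\eps}X\cdot d\eta'$ and $\int P_{2\eps}X'\cdot d\eta$ are non-negative. Hence $\|P_\eps(X_t-X'_t)\|_2^2\le2R_{2\eps}(t)+2R'_{2\eps}(t)$, which tends to $0$ in $L^1(\bP)$.
\end{proof}

In particular, every solution has paths in $L^2_{\rm loc}([0,\infty);H^1)$. By \textbf{RSHE.3}, $\eta_t\in H^{-1}$ for all $t$, and Lemma \ref{lem:nu}(c) applies.

\subsection{Scheme}

Fix a closed set $E\subset[0,1/2]$ with empty interior and let
\[
\cV_E:=\{h\in H^1:Dh=0\text{ a.e. on }E\},\qquad\varsigma(x):={\rm Leb}\bigl([0,|x|]\setminus E\bigr).
\]
The function $\varsigma$ is Lipschitz and strictly increasing on $[0,1/2]$. The functions $g\circ\varsigma$ with $g\in C^1$ are thus Lipschitz elements of $\cV_E$ and are dense in $H$. Those with $g$ non-increasing are dense in $U^2$.

For $n\ge1$, consider the penalised equation
\begin{equation}\label{eq:pen}
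\la X^n_t-X_0-W_t,h\ra=-\int_0^t\la u^n_r-nz^n_r,\sS h\ra\,dr,\qquad h\in\cV_E,
\end{equation}
where $u^n:=\sS X^n$ and $z^n:=\max(-u^n,0)$. Its drift is monotone, coercive and Lipschitz for the Gelfand triple $\cV_E\subset H\subset\cV_E^*$. By the variational theory \cite[Sections 4.2--4.3]{LR}, it has a unique adapted solution with paths in $C([0,T];H)\cap L^2(0,T;\cV_E)$ for all $T$. This solution is Markov, and It\^o's formula for the squared norm applies.

\begin{proposition}\label{prop:scheme}
For every $T>0$, in probability, $X^n$ converges in $C([0,T];H)\cap L^2(0,T;\cV_E)$ and $n\int_0^T\|z_r^n\|_2^2\,dr\to0$. The limit $X^E$ is a $U^2$-valued Markov process satisfying \eqref{eq:energy}. Almost surely, for all $h\in\cV_E\cap U^2$,
\begin{equation}\label{eq:mono}
t\mapsto\la X^E_t-X_0-W_t,h\ra+\int_0^t\la DX^E_r,Dh\ra\,dr\quad\text{is non-decreasing.}
\end{equation}
\end{proposition}

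\begin{proof}
Regard $\Xi^n:=(X^n,\sqrt n\,z^n)$ as an element of the Banach space
\[
\mathbb B:=\bigl(C([0,T];H)\cap L^2(0,T;\cV_E)\bigr)\times L^2(0,T;H).
\]
We first show that $\Xi^n$ converges in probability to a limit whose second component is $0$.
\vskip 4pt

\noindent\textit{First Step.} If $u,u'$ have negative parts $z,z'$, then
\begin{equation}\label{eq:monotone}
\bigl\la(u-nz)-(u'-nz'),u-u'\bigr\ra\ge\|u-u'\|_2^2+n\|z-z'\|_2^2 .
\end{equation}
Let $\tilde\Xi^n$ correspond to data $\tilde X_0$ and $\tilde W=\sum_{k\le N}\lambda_k\beta^k\tilde e_k$, with $\tilde e_k\in H$. It\^o's formula for the squared norm of the difference, \eqref{eq:monotone} and the Burkholder--Davis--Gundy inequality give
\[
\sup_n\E\|\Xi^n-\tilde\Xi^n\|_{\mathbb B}^2\le C_T\bigl(\E\|X_0-\tilde X_0\|_2^2+\E\|W_1-\tilde W_1\|_2^2\bigr).
\]
By density, we may therefore assume that $X_0\in\cV_E\cap U^2$ and that $W$ takes values in a finite-dimensional space $\mathcal G\subset\cV_E$ of Lipschitz functions. Equation \eqref{eq:pen} can then be solved path by path. We fix $X_0$ and replace $W$ by a path $w\in C([0,T];\mathcal G)$ with $w_0=0$.
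\vskip 4pt

\noindent\textit{Second Step.} Here the constants are uniform in $n$ and in $w$ ranging over a bounded set. Since $u^n$ and $z^n$ vanish on $E$, the choice $h=-\varsigma$ in \eqref{eq:pen} gives
\[
n\int_0^t\|z_r^n\|_1dr\le C\Bigl(1+\|X_t^n-w_t\|_2+\int_0^t\|u^n_r\|_2dr\Bigr).
\]
Expanding $\|X^n_t-w_t\|_2^2$ gives
\[
\frac12\|X^n_t-w_t\|_2^2+\int_0^t\|u^n_r\|_2^2dr\le\frac12\|X_0\|_2^2+\sup_{r\le T}\|Dw_r\|_\infty\int_0^t\bigl(\|u_r^n\|_1+n\|z_r^n\|_1\bigr)dr .
\]
By the first bound, the right-hand side grows at most like the square root of the left-hand side. Both are therefore bounded, and $\int_0^T\|u^n_r-nz^n_r\|_1dr\le C$.

For a second path $\tilde w$, expand $\|(X^n-w)-(\tilde X^n-\tilde w)\|_2^2$. The last bound and \eqref{eq:monotone} yield
\[
\|\Xi^n-\tilde\Xi^n\|_{\mathbb B}^2\le C\sup_{r\le T}\|w_r-\tilde w_r\|_{\mathcal G}.
\]
It is thus enough to prove convergence when $w$ is of class $C^1$.
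\vskip 4pt

\noindent\textit{Third Step.} In this case \eqref{eq:pen} reads $\dot X^n+\partial J_n(X^n)\ni\dot w$. Here $J_n$ is the convex lower semi-continuous function on $H$ equal to $\frac12\|DY\|_2^2+\frac n2\|\max(-\sS Y,0)\|_2^2$ on $\cV_E$ and to $+\infty$ elsewhere. By \cite[Theorem 3.6]{B},
\[
\int_0^T\|\dot X_r^n\|_2^2dr\le2J_n(X_0)+\int_0^T\|\dot w_r\|_2^2dr=\|DX_0\|_2^2+\int_0^T\|\dot w_r\|_2^2dr .
\]
For a.e.\ $r$, test the equation with the function $h\in\cV_E$ of mean zero and slope $z_r^n$. By Poincar\'e's inequality,
\[
(n+1)\|z_r^n\|_2^2=\la\dot X^n_r-\dot w_r,h\ra\le\|\dot X^n_r-\dot w_r\|_2\|z_r^n\|_2 .
\]
So $nz^n$ is bounded in $L^2(0,T;H)$, and $\sqrt n\,z^n\to0$. Moreover,
\[
\frac12\|X^n_t-X^m_t\|_2^2+\int_0^t\|u^n_r-u^m_r\|_2^2dr\le(n+m)\int_0^T\la z^n_r,z^m_r\ra dr\le C\Bigl(\frac1n+\frac1m\Bigr).
\]
This proves the convergence of $\Xi^n$.
\vskip 4pt

\noindent\textit{Fourth Step.} We return to general data. Since $z^n\to0$, we have $X^E_t\in U^2$ for a.e.\ $t$, hence for all $t$ by continuity. The process $X^n$ satisfies \eqref{eq:energy} with the extra term $2n\int_0^t\|z^n_r\|_2^2dr$ on the left, and this term vanishes in the limit. For $X^n$, the expression in \eqref{eq:mono} equals $n\int_0^t\la z^n_r,\sS h\ra dr$, which is non-decreasing. We obtain \eqref{eq:mono} along an almost surely convergent subsequence.

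Finally, let $F$ be bounded and $1$-Lipschitz on $H$, and let $T^n_t$ be the transition operator of $X^n$. By \eqref{eq:monotone}, the functions $T^n_tF$ are $1$-Lipschitz, and they converge pointwise on $U^2$. We can therefore pass to the limit in $\E[F(X^n_{s+t})|\mathcal F_s]=T^n_tF(X^n_s)$, which gives the Markov property.
\end{proof}

Take $E=\emptyset$ and define $\eta$ by \textbf{RSHE.3}. Then \eqref{eq:mono} gives \textbf{RSHE.2}, and Lemma \ref{lem:energy} gives \textbf{RSHE.4}. Hence $X:=X^\emptyset$ is the unique solution of \eqref{eq:RSHE}. Its law depends only on the law of $X_0$, because the same is true of $X^n$.

\section{Regularity of the solution}\label{se:3}

\subsection{Continuity}

The quadratic form used in the next proof is, up to a change of parameter, the averaged Dirichlet integral of \cite[Lemma 2.2]{DHito}.

\begin{lemma}\label{lem:cont}
Almost surely, $X$ is continuous from $(0,\infty)$ to $H^\sigma$ for every $\sigma<1$, and hence to $\cC$.
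\end{lemma}

\begin{proof}
Fix $\tau>0$. For $s<\tau$, put $r:=\tau-s$ and $N_s:=r^{-1}\la(1-P_r)X_s,X_s\ra$. Then $0\le N_s\le\|DX_s\|_2^2$. We expand $\|X_s\|_2^2$ by \eqref{eq:energy} and $\la P_rX_s,X_s\ra$ by \eqref{eq:Xeps}. The reflection appears only in the second expansion, where it is non-decreasing because $P_rX_s\in U^2$. Thus
\[
dN_s\le\frac1r\Bigl[N_s-2\|DX_s\|_2^2+\la P_rDX_s,DX_s\ra+\Lambda\Bigr]ds+dM_s\le\frac\Lambda r\,ds+dM_s ,
\]
where $dM_s:=2r^{-1}\la(1-P_r)X_s,dW_s\ra$ satisfies $d[M]_s\le4\Lambda r^{-1}N_s\,ds$.

Let $a_s:=(1+2\Lambda\log(\tau/r))^{-1}$, so that $\dot a_s=-2\Lambda a_s^2/r$, and let $\Theta_s:=\sqrt{a_s}\exp(a_sN_s)$. It\^o's formula gives $d\Theta_s\le a_s\Theta_s\,dM_s$. Since $\Theta_0\le\exp(\|X_0\|_2^2/\tau)$, the maximal inequality yields
\[
\bP\Bigl(\sup_{s<\tau}\Theta_s\ge4^j\,\Big|\,\mathcal F_0\Bigr)\le4^{-j}\exp\bigl(\|X_0\|_2^2/\tau\bigr).
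\]
Fix $0<t_0<T$. By the Borel--Cantelli lemma, almost surely, for all large $j$, we have $\sup_{s<\tau}\Theta_s<4^j$ for every $\tau\in2^{-j}\mathbb N\cap[t_0,T+2]$. Given $s\in[t_0,T]$, choose such a $\tau$ with $r\in[2^{-j},2^{1-j}]$. Then $1/a_s\le Cj$ and $N_s\le Cj^2$, whence
\[
\sum_{k:\,\xi_k\ge2^j}\la X_s,e_k\ra^2\le\frac{rN_s}{1-e^{-1}}\le Cj^22^{-j}.
\]
So $X$ is bounded on $[t_0,T]$ in every $H^\sigma$ with $\sigma<1$. Since it is continuous in $H$, the result follows by interpolation.
\end{proof}

\subsection{A one-sided bound on the slope}

The following lemma contains Theorem \ref{thm:converse}(i).

\begin{lemma}\label{lem:slope}
Assume that $\sum_kk^\delta\lambda_k^2<\infty$ for some $\delta\in(0,2]$, and let
\[
m(s,t):=\sup_{r\in[s,t]}\|DV_r-P_{r-s}DV_s\|_\infty .
\]
Almost surely, for all $0\le s<t$, the function $X_t$ is Lipschitz and
\begin{equation}\label{eq:onesided}
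0\le\sS X_t\le\sS P_{t-s}X_s+2m(s,t)\qquad\text{a.e. on }I.
\end{equation}
Moreover, $X$ satisfies \textbf{\upshape S}, and $\sS X_t$ has an upper semi-continuous version for every $t>0$.
\end{lemma}

\begin{proof}
A computation on each Fourier mode gives
\begin{align*}
\E|DV_t(x)-DV_s(x')|^2&\le C\sum_k\lambda_k^2\min\bigl(1,k^2(|t-s|+|x-x'|^2)\bigr)\\
&\le C\bigl(|t-s|+|x-x'|^2\bigr)^{\delta/2}.
\end{align*}
The Gaussian field $DV$ is therefore continuous on $[0,\infty)\times\bS$. In particular, $m(s,t)$ is finite and tends to $0$ as $s\nearrow t$. We work on an event of probability one on which this holds and on which $R_{2\eps}(T)\to0$ for all $T$, along a fixed sequence $\eps\to0$. Fix $s<t$ and write $m=m(s,t)$.
\vskip 4pt

\noindent\textit{First Step.} Let $K_m$ be the closed convex set of those $Y\in H$ for which $x\mapsto Y(x)+mx$ is non-decreasing on $I$. Let $\Pi$ be the orthogonal projection onto $K_m$. We claim that, for smooth $Y$, the function $\Pi Y$ is Lipschitz and
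\begin{equation}\label{eq:proj}
\min(m,\sS Y)\le\sS\Pi Y\le m,\qquad\la Y-\Pi Y,\Delta Y\ra\le0 .
\end{equation}
Let $F$ be a primitive of $Z(x):=Y(x)+mx$ on $[0,1/2]$, and let $F^{**}$ be its greatest convex minorant. The $L^2$ projection of $Z$ onto the non-decreasing functions is $Z^\uparrow:=(F^{**})'$, see \cite[Theorem 3.1]{NS}. Hence $\Pi Y(x)=Z^\uparrow(x)-mx$ on $I$.

The function $F^{**}$ is affine on each component of $\{F^{**}<F\}$, and it is differentiable with derivative $Z$ at each contact point in $I$. Let $x<x'$ belong to $I$. If $[x,x']$ contains no contact point, then $Z^\uparrow(x')=Z^\uparrow(x)$. Otherwise $Z^\uparrow(x')-Z^\uparrow(x)$ is the increment of $Z$ between the first and the last contact points in $[x,x']$. In both cases,
\[
0\le Z^\uparrow(x')-Z^\uparrow(x)\le\int_x^{x'}\max(m-\sS Y,0)\,dy ,
\]
which proves the first part of \eqref{eq:proj}.

Since $Q_r$ is sub-Markovian and $m\ge0$, we have $P_r\Pi Y\in K_m$. Thus ${\rm dist}(P_rY,K_m)\le{\rm dist}(Y,K_m)$. The function $\frac12{\rm dist}(\cdot,K_m)^2$ is of class $C^1$, with gradient ${\rm Id}-\Pi$. Differentiating at $r=0$ gives the second part of \eqref{eq:proj}.
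\vskip 4pt

\noindent\textit{Second Step.} For $r\in[s,t]$, let $\bar X_r:=P_{r-s}X_s+V_r-P_{r-s}V_s$. This is the solution of the equation without reflection that starts from $X_s$. It satisfies $\sS P_\eps\bar X_r\ge-m$. The path $Y_r:=P_\eps(X_r-\bar X_r)$ has finite variation, starts from $0\in K_m$, and solves $dY_r=\Delta Y_rdr+dP_\eps\eta_r$. By \eqref{eq:proj},
\[
\tfrac12{\rm dist}(Y_t,K_m)^2\le\int_s^t\la Y_r-\Pi Y_r,dP_\eps\eta_r\ra .
\]
Now $P_\eps X_r-(Y_r-\Pi Y_r)=P_\eps\bar X_r+\Pi Y_r$. By \eqref{eq:proj} again, the slope of this function is at least
\[
\min\bigl(m+\sS P_\eps\bar X_r,\ \sS P_\eps X_r\bigr)\ge0 .
\]
It therefore belongs to $U^2$, and its integral against $dP_\eps\eta$ is non-negative. Hence $\frac12{\rm dist}(Y_t,K_m)^2\le R_{2\eps}(t)$. Letting $\eps\to0$, we get $X_t-\bar X_t\in K_m$. This gives \eqref{eq:onesided} in the sense of distributions on $I$, and so $X_t$ is Lipschitz.
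\vskip 4pt

\noindent\textit{Third Step.} Taking $s=0$ gives $\|DX_t\|_\infty\le Ct^{-3/4}\|X_0\|_2+2m(0,t)$, which is locally integrable. Next, fix $t>0$ and a sequence $s_j\nearrow t$. The right-hand side of \eqref{eq:onesided} with $s=s_j$ is a non-negative continuous function $\phi_j$ on $[0,1/2]$, and $\phi_j\to\sS X_t$ in the sense of distributions on $I$. The function $\phi:=\inf_j\phi_j$ is upper semi-continuous, and $\phi\ge\sS X_t$ a.e. Letting $j\to\infty$ in $\phi\le\phi_j$ gives $\phi\le\sS X_t$ a.e.
\end{proof}

\section{Expansion}\label{se:4}

We now prove \eqref{eq:ito}, which is the only part of Theorem \ref{thm:ito} that remains. Fix $0<s<t$.
\vskip 4pt

\noindent\textit{First Step.} The embedding $H^1\subset\cC$ is compact. By \textbf{A.1}, the function $\Phi$ and its two derivatives are therefore bounded and uniformly continuous on bounded subsets of $H^1$. It\^o's formula for continuous Hilbert-valued semimartingales \cite[Section 27]{M} applies to such functions. With \eqref{eq:Xeps} and Lemma \ref{lem:nu}(c), it gives
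\begin{equation}\label{eq:itoeps}
\begin{split}
\Phi(X^\eps_t)-\Phi(X^\eps_s)&=-\int_s^t\la D[\nabla\Phi(X^\eps_r)],DX^\eps_r\ra dr+\int_s^t\la P_\eps\nabla\Phi(X_r^\eps),dW_r\ra\\
&\quad+\frac12\sum_k\lambda_k^2e^{-2\eps\xi_k}\int_s^t\Phi''(X^\eps_r)[e_k,e_k]dr+\int_s^t\int_IQ_\eps\sS[\nabla\Phi(X^\eps_r)]\,d\nu .
\end{split}
\end{equation}
By Lemma \ref{lem:cont}, $X^\eps\to X$ uniformly on $[s,t]\times\bS$, and the set
\[
\mathcal K:=\{P_\eps X_r:\eps\in[0,1],\ r\in[s,t]\}
\]
is compact in $\cC\cap U^2$. By \textbf{A.1}, the left-hand side, the stochastic integral and the second-order term converge in probability to their counterparts in \eqref{eq:ito}. For the last of these we use $\|e_k\|_\infty\le\sqrt2$ and $\Lambda<\infty$.

Let $L_*<\infty$ be a random bound for $L$ on $\mathcal K$. By \textbf{A.2},
\[
\|D[\nabla\Phi(X^\eps_r)]\|_2\le L_*\bigl(\sqrt2\,\|\gamma\|_{L^2(I)}+\|DX_r\|_2\bigr).
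\]
Whenever $X_r\in H^1$, it follows that $\nabla\Phi(X^\eps_r)\to\nabla\Phi(X_r)$ weakly in $H^1$, while $X^\eps_r\to X_r$ strongly in $H^1$. By dominated convergence, the first integral in \eqref{eq:itoeps} converges as well.
\vskip 4pt

\noindent\textit{Second Step.} We turn to the reflection term. Since $Q_\eps$ preserves positivity, \eqref{eq:A2} gives
\[
\bigl|Q_\eps\sS[\nabla\Phi(X_r^\eps)]-Q_\eps b(X^\eps_r,\cdot)\bigr|\le L_*\,Q_\eps\sS X^\eps_r=L_*\,\sS P_{2\eps}X_r\qquad\text{on }I.
\]
The integral of the right-hand side against $\nu$ is at most $L_*R_{2\eps}(t)$, which tends to $0$ in probability by \textbf{RSHE.4}.

For $\phi$ in $\mathbb L:=L^2(I;C([s,t]))$ and $\eps\ge0$, let $\mathcal I_\eps(\phi):=\int_s^t\int_IQ_\eps\phi_r\,d\nu$. Then
\[
|\mathcal I_\eps(\phi)|\le\int_IQ_\eps\Bigl(\sup_r|\phi_r|\Bigr)\ell_t\,dx\le\|\phi\|_{\mathbb L}\|\ell_t\|_{L^2(I)} .
\]
We have $\mathcal I_\eps(\phi)\to\mathcal I_0(\phi)$ when $\phi\in C_c([s,t]\times I)$, by uniform convergence, and hence for all $\phi\in\mathbb L$, by density. For each $x$, the function $b(\cdot,x)$ is uniformly continuous on $\mathcal K$ and bounded there by $L_*\gamma(x)$. So $b(X^\eps,\cdot)\to b(X,\cdot)$ in $\mathbb L$. It follows that the last term in \eqref{eq:itoeps} converges in probability to $\mathcal I_0(b(X,\cdot))$.
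\vskip 4pt

\noindent\textit{Third Step.} We have proved \eqref{eq:ito} for fixed $0<s<t$. Both sides are continuous in $(s,t)$, so it holds for all such pairs simultaneously. Under the additional assumptions in the statement, $\|\nabla\Phi(X_r)\|_2$, $\|\Phi''(X_r)\|$ and $L(X_r)$ are almost surely bounded on $(0,t]$. Since $\int_0^t\|DX_r\|_2^2dr$ and $\int_I\gamma\ell_t\,dx$ are finite, we may let $s\to0$. \qed

\section{The converse}\label{se:5}

\subsection{Uniqueness}

We prove Theorem \ref{thm:converse}(ii). Assume first that $Y$ satisfies \textbf{S} and \eqref{eq:weak}, and define $\eta$ from $Y$ by \textbf{RSHE.3}. By truncation, \eqref{eq:weak} extends to all smooth $f$ with a bounded second derivative. The choice $f(y)=y$ gives $\la\eta_t,1\ra=0$, and $f(y)=y^2$ gives \eqref{eq:energy}. By Lemma \ref{lem:energy}, it remains to check the monotonicity in \textbf{RSHE.2}. By continuity and separability, it suffices to prove that, for fixed $s<t$ and fixed $h\in U^2$ of mean zero and of class $C^1$ on $[0,1/2]$, almost surely,
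\begin{equation}\label{eq:goal}
\la Y_t-Y_s,h\ra\ge-\int_s^t\la Dh,DY_r\ra\,dr+\la W_t-W_s,h\ra .
\end{equation}

\noindent\textit{First Step.} For $p\in[0,1]$, let $\psi(p):=h(p/2)$ and $\Psi(p):=\int_0^p\psi$. Then $\psi'\le0$ and $\Psi(0)=\Psi(1)=0$. With $G_r(y):={\rm Leb}_\bS\{Y_r>y\}$, the layer-cake formula reads
\[
\la Y_r,h\ra=\int_\bR\Psi(G_r(y))\,dy .
\]
Let $\kappa$ be a smooth even probability density supported in $[-1,1]$, and let $\kappa_\eps:=\eps^{-1}\kappa(\cdot/\eps)$. Define
\[
G^\eps_r:=G_r*\kappa_\eps,\qquad A^\eps_r:=\int_\bR\Psi(G_r^\eps(y))\,dy,\qquad g^\eps_r:=\psi(G^\eps_r)*\kappa_\eps .
\]
Since $\|G^\eps_r-G_r\|_{L^1(\bR)}\le\eps$, we have $|A^\eps_r-\la Y_r,h\ra|\le\eps\|h\|_\infty$. Also $|g_r^\eps|\le\|h\|_\infty$ and
\begin{equation}\label{eq:gprime}
(g^\eps_r)'(z)=\int_\bR\int_\bS|\psi'|(G^\eps_r(y))\,\kappa_\eps(Y_r(x')-y)\,\kappa_\eps(z-y)\,dx'dy\ge0 .
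\end{equation}
For each $y$, we have $G_r^\eps(y)=\int_\bS f(Y_r)dx$ for a primitive $f$ of $\kappa_\eps(\cdot-y)$. By \eqref{eq:weak},
\[
dG_r^\eps(y)=\int_\bS\kappa_\eps'(Y_r-y)\bigl[\tfrac12F_1-|DY_r|^2\bigr]dx\,dr+\la\kappa_\eps(Y_r-y),dW_r\ra .
\]
Apply the scalar It\^o formula to $\Psi(G^\eps_r(y))$ and integrate over $y\in[-N,N]$, using the stochastic Fubini theorem. Then let $N\to\infty$ by dominated convergence. This gives
\begin{equation}\label{eq:A}
dA^\eps_r=-\bigl\la D[g^\eps_r(Y_r)],DY_r\bigr\ra dr+\la g_r^\eps(Y_r),dW_r\ra+c^\eps_r\,dr,
\end{equation}
where
\[
c_r^\eps=\frac12\int_\bS(g^\eps_r)'(Y_r)F_1\,dx-\frac12\int_\bR|\psi'|(G^\eps_r(y))\sum_k\lambda_k^2\la\kappa_\eps(Y_r-y),e_k\ra^2dy .
\]
Set $\mathsf d(x,x'):=\sum_k\lambda_k^2(e_k(x)-e_k(x'))^2$. Inserting \eqref{eq:gprime} and symmetrising in $(x,x')$, we find
\begin{equation}\label{eq:c}
c^\eps_r=\frac14\int_\bR\int_\bS\int_\bS|\psi'|(G_r^\eps(y))\,\kappa_\eps(Y_r(x)-y)\,\kappa_\eps(Y_r(x')-y)\,\mathsf d(x,x')\,dx\,dx'dy\ge0 .
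\end{equation}
Finally, $g_r^\eps(Y_r)$ belongs to $U^2$ and is bounded by $\|h\|_\infty$, so that
\begin{equation}\label{eq:dom}
0\le\bigl\la D[g^\eps_r(Y_r)],DY_r\bigr\ra\le4\|h\|_\infty\|DY_r\|_\infty .
\end{equation}

\noindent\textit{Second Step.} By \eqref{eq:A}, \eqref{eq:dom} and \textbf{S}, the variables $\int_0^Tc_r^\eps dr$ are bounded in probability as $\eps\to0$. For the particular choice $\psi(p)=1/2-p$, identity \eqref{eq:c} gives
\[
c_r^\eps\ge\frac{\|\kappa\|^2_{L^2(\bR)}}{4\eps}\int_\bS\int_\bS\mathbf 1_{\{Y_r(x)=Y_r(x')\}}\,\mathsf d(x,x')\,dx\,dx' .
\]
The double integral must therefore vanish for a.e.\ $(r,\omega)$. Since $\lambda_k>0$ for some $k\ge1$, we have $\mathsf d>0$ almost everywhere. Hence, for a.e.\ $(r,\omega)$, the function $Y_r$ is strictly decreasing on $[0,1/2]$.
\vskip 4pt

\noindent\textit{Third Step.} We return to a general $h$. For a.e.\ $(r,\omega)$, the function $Y_r$ is Lipschitz, $G_r$ is continuous and $G_r(Y_r(x))=2|x|$. Then $G_r^\eps\to G_r$ uniformly, and $g^\eps_r(Y_r)\to h$ uniformly on $\bS$. The stochastic integral in \eqref{eq:A}, taken over $[s,t]$, thus converges in $L^2(\bP)$ to $\la W_t-W_s,h\ra$.

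The uniform convergence also shows that the non-negative measures $\sS[g^\eps_r(Y_r)]\,dx$ converge weakly on $[0,1/2]$ to $\sS h\,dx$. Since $\sS Y_r$ is upper semi-continuous, the portmanteau theorem gives
\[
\limsup_{\eps\to0}\bigl\la D[g^\eps_r(Y_r)],DY_r\bigr\ra\le\la Dh,DY_r\ra .
\]
By \eqref{eq:dom} and Fatou's lemma, this inequality can be integrated over $[s,t]$. Dropping the non-negative term $c^\eps$ in \eqref{eq:A} and letting $\eps\to0$ along a subsequence, we obtain \eqref{eq:goal}.
\vskip 4pt

\noindent\textit{Fourth Step.} Suppose now that $Y$ satisfies \textbf{S} and solves the martingale problem, and fix $T>0$. Choose a sequence $(f_j)$ that is dense in $C_c^\infty(\bR)$ for the $C^2_b$ norm, and set $\alpha_j:=2^{-j}(1+\|f_j'\|_\infty)^{-1}$. Define $B_r:H\to\ell^2$ by $B_rh:=(\alpha_j\la f'_j(Y_r),h\ra)_j$, and $\Sigma:H\to H$ by $\Sigma e_k:=\lambda_k^2e_k$. By polarisation, $(\alpha_jM^{f_j})_j$ is a continuous square-integrable $\ell^2$-valued martingale with quadratic variation $\int_0^tB_r\Sigma B_r^*dr$.

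By the representation theorem \cite[Theorem 8.2]{DPZ}, such a martingale equals $\int_0^tB_rdW_r$ on $[0,T]$, for a Wiener process $W$ with covariance $\Sigma$ defined on an extension of the filtered space. So \eqref{eq:weak} holds for each $f_j$, and for all $f$ by density. By the previous steps, $Y$ solves \eqref{eq:RSHE} on $[0,T]$ for this $W$, which determines its law. \qed

\subsection{Non-uniqueness}

We prove Theorem \ref{thm:converse}(iii) for the processes $X^E$ of Proposition \ref{prop:scheme}.
\vskip 4pt

\noindent\textit{First Step.} Let $\varphi$ be smooth with bounded derivatives, and let $\Phi(Y):=\varphi(\mu_Y)$. For $Y\in\cV_E$,
\[
D[\nabla\Phi(Y)]=\nabla_y\partial_\mu\varphi(\mu_Y)(Y)\,DY
\]
vanishes on $E$. Thus $\nabla\Phi$ maps $\cV_E$ into itself, with linear growth, and can be used as a test function in \eqref{eq:pen}. The details are as follows.

The embedding $\cV_E\subset H$ is dense and compact, so $H$ has an orthonormal basis that is also an orthogonal basis of $\cV_E$. Let $\Pi_N$ be the projection onto its first $N$ elements, and apply the finite-dimensional It\^o formula to $\Phi(\Pi_NX^n_t)$. The first-order drift is
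\[
-\bigl\la u^n_r-nz_r^n,\ \sS\Pi_N\nabla\Phi(\Pi_NX^n_r)\bigr\ra .
\]
For a.e.\ $r$, the function $\Pi_N\nabla\Phi(\Pi_NX_r^n)$ is bounded in $\cV_E$ by $C(1+\|X^n_r\|_{H^1})$. As $N\to\infty$, it converges to $\nabla\Phi(X^n_r)$ in $H$, hence weakly in $\cV_E$. The drift therefore converges by dominated convergence. The other terms converge by \eqref{eq:hess}, because the derivatives of $\varphi$ are bounded and continuous.

Since $u^nz^n=-(z^n)^2$, we obtain
\begin{align*}
d\Phi(X^n_r)&=-\int_\bS\nabla_y\partial_\mu\varphi(\mu_{X^n_r})(X^n_r)\bigl[|DX^n_r|^2+n(z^n_r)^2\bigr]dx\,dr\\
&\quad+\la\nabla\Phi(X^n_r),dW_r\ra+\frac12\sum_k\lambda_k^2\Phi''(X^n_r)[e_k,e_k]\,dr .
\end{align*}
Now let $n\to\infty$. By Proposition \ref{prop:scheme}, the contribution of $n(z^n)^2$ vanishes, and $X^n\to X^E$ in $C([0,T];H)\cap L^2(0,T;H^1)$. Hence $X^E$ satisfies \eqref{eq:old}.
\vskip 4pt

\noindent\textit{Second Step.} Suppose that $X^E$ and $X^{E'}$ have the same law and that $E'\setminus E$, say, has positive measure. Then $DX^E_r=0$ a.e.\ on $E'$, for a.e.\ $(r,\omega)$. Choose $k\ge1$ with $\lambda_k>0$, and a set $A\subset E'\setminus E$ of positive measure on which $\sin(2\pi kx)$ has a constant non-zero sign. Let $h\in H^1$ have mean zero and slope $\mathbf 1_A$ on $I$. Then
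\[
h\in\cV_E\cap U^2,\qquad\la DX^E_r,Dh\ra=0,\qquad\la h,e_k\ra=\xi_k^{-1}\la Dh,De_k\ra\ne0 .
\]
By \eqref{eq:mono}, $\la X^E_t,h\ra\ge\la X_0,h\ra+\la W_t,h\ra$. The last term is a non-degenerate Brownian motion, so $\E[\la X^E_t,h\ra^2]\to\infty$ as $t\to\infty$.

On the other hand, \eqref{eq:mono} with the constants $\pm1$ gives $\la X^E_t,1\ra=\la X_0,1\ra+\lambda_0\beta^0_t$. By \eqref{eq:energy} and Poincar\'e's inequality, the function $v(t):=\E\|X^E_t-\la X^E_t,1\ra\|_2^2$ satisfies $\dot v\le-2\xi_1v+\Lambda$. It is therefore bounded. Since $h$ has mean zero, this is a contradiction. \qed

\section{Noises of infinite trace}\label{se:6}

We prove Theorem \ref{thm:white}. Let $\Gamma(t,x)$ be the heat kernel on the real line, extended by $0$ for $t\le0$. We use the weak type $(1,1)$ estimate for parabolic singular integrals (see \cite{J} and \cite[Chapter I, \S5]{St}): for $f\in C_c^\infty(\bR^2)$ and $\alpha>0$,
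\begin{equation}\label{eq:CZ}
{\rm Leb}\bigl\{(t,x):|D^2(\Gamma*f)(t,x)|>\alpha\bigr\}\le C\alpha^{-1}\|f\|_{L^1(\bR^2)} .
\end{equation}

\noindent\textit{First Step.} Since $(\lambda_k)$ is bounded, $V$ belongs almost surely to $L^2_{\rm loc}([0,\infty);H)$ and solves $(\partial_t-\Delta)V=\partial_tW$ in the sense of distributions. Extend $V$ by $0$ to negative times. Let $(\zeta_j)$ be a sequence of smooth mollifiers on $\bR^2$ whose supports shrink to the origin, and set $v_j:=(DV)*\zeta_j$.

For $t>0$, the variable $v_j(t,x)$ is centred Gaussian. By the independence of the modes and Fatou's lemma,
\[
\liminf_{j\to\infty}\E[v_j(t,x)^2]\ge\sum_{k\ge1}\lambda_k^2\bigl(1-e^{-2\xi_kt}\bigr)\sin^2(2\pi kx).
\]
This series diverges for a.e.\ $x$. Otherwise it would be bounded on a set $A$ of positive measure, and integrating over $A$ would contradict $\Lambda=\infty$, because $\int_A\sin^2(2\pi kx)dx\to{\rm Leb}(A)/2$. Consequently,
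\[
\E\int_0^\infty\int_I\frac{e^{-t}}{1+|v_j(t,x)|}\,dx\,dt\longrightarrow0 .
\]
Along a deterministic subsequence, almost surely, $|v_j|\to\infty$ in measure on every bounded subset of $(0,\infty)\times I$. We fix a realisation with these properties.
\vskip 4pt

\noindent\textit{Second Step.} Suppose that $(X,\eta)$ satisfies the pathwise requirements of \textbf{RSHE.1--3} on $[0,T]$, and let $\nu$ be given by Lemma \ref{lem:nu}(b). On $(0,T)\times I$ we have $\partial_t\eta=\frac12D\nu$, and therefore
\[
(\partial_t-\Delta)D(X-V)=\tfrac12D^2\nu .
\]
Take non-empty open rectangles $O\Subset O'\Subset(0,T)\times I$ and let $\nu':=\frac12\mathbf 1_{O'}\nu$, which is a finite measure. Since the heat operator is hypoelliptic, there is a smooth function $\theta$ on $O'$ such that
\[
DV=DX-D^2(\Gamma*\nu')+\theta\qquad\text{on }O'.
\]
Convolve this identity with $\zeta_j$, for $j$ large. The distribution $DX$ is non-positive on $(0,T)\times I$, hence a finite measure on $O'$. Thus $(DX+\theta)*\zeta_j$ is bounded in $L^1(O)$. Applying \eqref{eq:CZ} to $f=\nu'*\zeta_j$, we get
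\[
\limsup_{j\to\infty}{\rm Leb}\{(t,x)\in O:|v_j(t,x)|>\alpha\}\le C\alpha^{-1},\qquad\alpha>0,
\]
with $C$ independent of $\alpha$. By the first step, the left-hand side equals ${\rm Leb}(O)>0$ for every $\alpha$. This is a contradiction. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{B} H. Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{DPZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. 2nd ed., Cambridge University Press, 2014.

\bibitem{DH} F. Delarue and W.\,R.\,P. Hammersley. Rearranged stochastic heat equation. \emph{Probab. Theory Related Fields} 191 (2025), 41--102. arXiv:2210.01239.

\bibitem{DHerg} F. Delarue and W.\,R.\,P. Hammersley. Rearranged stochastic heat equation: ergodicity and related gradient descent on the space of probability measures. arXiv:2403.16140.

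\bibitem{DHito} F. Delarue and W.\,R.\,P. Hammersley. It\^o's formula for the rearranged stochastic heat equation. arXiv:2406.06471.

\bibitem{DLP} F. Delarue and R. Likibi Pellat. Rearranged stochastic heat equations with an entropy gradient structure. arXiv:2607.13849.

\bibitem{DO} F. Delarue and Y. Ouknine. Intrinsic regularization by noise for $1d$ mean field games. arXiv:2401.13844.

\bibitem{FFY} X. Fang, M. Fukushima and J. Ying. On regular Dirichlet subspaces of $H^1(I)$ and associated linear diffusions. \emph{Osaka J. Math.} 42 (2005), 27--41.

\bibitem{J} B.\,F. Jones, Jr. A class of singular integrals. \emph{Amer. J. Math.} 86 (1964), 441--462.

\bibitem{LR} W. Liu and M. R\"ockner. \emph{Stochastic Partial Differential Equations: An Introduction}. Springer, 2015.

\bibitem{M} M. M\'etivier. \emph{Semimartingales: A Course on Stochastic Processes}. De Gruyter, 1982.

\bibitem{NS} L. Natile and G. Savar\'e. A Wasserstein approach to the one-dimensional sticky particle system. \emph{SIAM J. Math. Anal.} 41 (2009), 1340--1365.

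\bibitem{NP} D. Nualart and \'E. Pardoux. White noise driven quasilinear SPDEs with reflection. \emph{Probab. Theory Related Fields} 93 (1992), 77--89.

\bibitem{R} A. R\u a\c scanu. Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators. \emph{Panamer. Math. J.} 6 (1996), 83--119. arXiv:1402.0748.

\bibitem{St} E.\,M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\bibitem{Z} L. Zambotti. Occupation densities for SPDEs with reflection. \emph{Ann. Probab.} 32 (2004), 191--215.

\end{thebibliography}
}

\end{document}
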